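\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\up}{\widetilde{Sp}(n,\R)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of He's Restriction Theorem for the Complementary Series of $\up$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of H.~He's theorem that the degenerate complementary series and unitary principal series of $\up$ become equivalent on $\widetilde{Sp}(p,\R)\tilde U(n-p)$ when $2p\le n$.
\end{abstract}

\section{Introduction}
Let $n\ge 2$. Realize $Sp(n,\R)$ as the group of real linear maps of $\C^n$ that preserve the imaginary part of the Hermitian product. A tilde over a subgroup indicates its preimage in the universal covering $\up$. The characters of the Siegel parabolic subgroup $\tilde P$ induce representations $I(\epsilon,t)$, with $\epsilon\in[0,1)$ and $t\in\C$. These are unitary for imaginary $t$. For certain real $t$, determined by Sahi \cite{sahi}, a different inner product makes them unitary, and one obtains the complementary series $C(\epsilon,t)$.

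Write $\C^n=\C^p\oplus\C^q$ and put $M=Sp(p,\R)\times U(q)$, so that $\tilde M=\widetilde{Sp}(p,\R)\tilde U(q)$. The following theorem is due to He (\cite[Theorems 1.1 and 5.1]{he06}, published in \cite{he10}).

\begin{thm}\label{main}
If $p\le q$, then for every complementary series representation $C(\epsilon,t)$ and every $\lambda\in\R$ there are unitary equivalences
$$C(\epsilon,t)|_{\tilde M}\cong I(\epsilon,0)|_{\tilde M}\cong I(\epsilon,i\lambda)|_{\tilde M}.$$
\end{thm}

He's proof is the only earlier one that we know. In \cite{he06} he builds a ``mixed model'' on the open orbit of $Sp(p,\R)\times Sp(q,\R)$ in the Lagrangian Grassmannian, and bounds a Jacobian through an analytic compactification of $Sp(p,\R)$. He extends the standard intertwining operator to smooth vectors by a bound on its eigenvalues, and moves it to the mixed model. Finally he shows that the square root of its Friedrichs extension gives a surjective and equivariant isometry.

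Our proof uses one explicit function $\phi$, the volume of the projection of a Lagrangian frame to $\C^q$. Multiplication by $\phi^{i\lambda}$ gives the second equivalence. For the first, we insert $1=\phi^t\phi^{-t}$ into a matrix coefficient of $C(\epsilon,t)$, which turns it, on $\tilde M$, into a matrix coefficient of $I(\epsilon,0)$. The only estimate comes down to $\int_0^1x^{-s}\,dx<\infty$ for $s<1$. No orbit structure, Jacobian, eigenvalue bound or theory of unbounded operators is needed, and both signs of $t$ are treated at once.

Several ideas are retained from He. Multiplication by $\phi^t$ is another form of his restriction to the open orbit. A square root is still taken, now of a bounded operator, and the last step of Lemma~\ref{dense} also ends his proof of surjectivity.

\section{A Lemma on Matrix Coefficients}
The following lemma is a version of the classical fact that Naimark equivalent unitary representations are unitarily equivalent (see \cite[Ch.~4]{warner}). Polar decomposition plays the same part in the restriction principle of \'Olafsson and {\O}rsted \cite{oo}.

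\begin{lem}\label{coef}
Let $(\pi_1,H_1)$ and $(\pi_2,H_2)$ be unitary representations of a group $G$, and let $V$ be a dense subspace of $H_1$. Suppose that $S,T:V\to H_2$ are maps with dense images such that
$$\langle\pi_1(g)u,v\rangle=\langle\pi_2(g)Su,Tv\rangle\qquad(g\in G,\ u,v\in V).$$
Then $\pi_1$ and $\pi_2$ are unitarily equivalent.
\end{lem}

\noindent Proof: Consider the closed invariant subspace
$$\Gamma=\{(x,y)\in H_1\oplus H_2\mid \langle\pi_1(g)x,v\rangle=\langle\pi_2(g)y,Tv\rangle\text{ for all }g\in G,\ v\in V\}.$$
The projections $B_j:\Gamma\to H_j$ are bounded intertwining operators. Their images are dense, because $(u,Su)\in\Gamma$ for $u\in V$. Taking $g=1$ and using the density of $V$ and $TV$, we see that a point $(x,y)$ of $\Gamma$ has $x=0$ if and only if $y=0$. So both $B_j$ are injective.

The operator $|B_j|=(B_j^*B_j)^{1/2}$ commutes with $G$. It is injective and self-adjoint, so its image is dense in $\Gamma$. Hence the isometry $|B_j|\gamma\mapsto B_j\gamma$ extends to a unitary intertwining operator from $\Gamma$ onto $H_j$. Thus $H_1\cong\Gamma\cong H_2$. $\Box$

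\section{The Compact Model and the Complementary Series}
This section fixes notation and recalls standard facts (compare \cite[Ch.~VII, VIII]{knapp}). Let $P$ be the stabilizer of $\R^n\subset\C^n$. For $b\in\tilde P$ put $\nu(b)=|\det(b|_{\R^n})|$. The component group of $\tilde P$ is infinite cyclic. Its unitary characters are written $\mu^\epsilon$, $\epsilon\in[0,1)$, as in \cite{he06}. Consider measurable functions on $\up$ satisfying
\begin{equation}\label{cov}
f(gb)=\mu^\epsilon(b)^{-1}\nu(b)^{-t-\frac{n+1}{2}}f(g)\qquad(b\in\tilde P).
\end{equation}
Restriction to $\tilde U(n)$ identifies them with the sections of a Hermitian line bundle, independent of $t$, on the compact space $X=\tilde U(n)/\tilde O(n)=U(n)/O(n)$. Using the invariant probability measure on $X$, put
$$(f,h)_X=\int_X f(k)\overline{h(k)}\,d[k].$$
Then $I(\epsilon,t)$ is the space of functions (\ref{cov}) with $(f,f)_X<\infty$, with the action $L(g)f(x)=f(g^{-1}x)$. This action is unitary for $t\in i\R$.

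Let $V(\epsilon,t)$ be the Harish-Chandra module of $\tilde U(n)$-finite vectors. The character $\mu^\epsilon$ of $\tilde O(n)$ extends to $\tilde U(n)$ as a real power of the determinant, and multiplication by this extension turns sections into functions on $U(n)/O(n)$. So the Peter--Weyl theorem applies: the isotypic components of $V(\epsilon,t)$ are finite dimensional, and $V(\epsilon,t)$ is a uniformly dense subspace of the continuous sections.

Suppose that $t$ is real, and that $V(\epsilon,t)$ is irreducible and has an invariant inner product $\langle\ ,\ \rangle$. By definition, $C(\epsilon,t)$ is the unitary representation $\pi$ on the completion, with Harish-Chandra module $V(\epsilon,t)$. Sahi found all such parameters. We use only the following bound on them; see \cite[Theorem 3.1]{he06} for the exact intervals in the present normalization.

\begin{thm}[{\cite[Theorem A]{sahi}}]\label{range}
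For $n\ge2$, every complementary series representation $C(\epsilon,t)$ has $|t|<\frac12$.
\end{thm}

Comparing $\langle\ ,\ \rangle$ with $(\ ,\ )_X$ on each isotypic component gives a linear bijection $A:V(\epsilon,t)\to V(\epsilon,-t)$ with $\langle u,v\rangle=(u,Av)_X$. This is the usual intertwining operator. We have
\begin{equation}\label{pair}
\langle\pi(g)u,v\rangle=(L(g)u,Av)_X\qquad(g\in\up,\ u,v\in V(\epsilon,t)).
\end{equation}
Indeed, both sides have the same derivatives at $g=1$, and both are real analytic on the connected group $\up$. (The usual proof of analyticity allows an infinite center. An $\mathrm{Ad}\,U(n)$-invariant Laplacian in the enveloping algebra preserves each isotypic component. So a nonzero polynomial in it kills $u$, and elliptic regularity applies.)

\section{The Projected Volume}
For vectors in $\C^n=\R^{2n}$, let $\vol(v_1,\dots,v_r)$ be the $r$-dimensional volume of the real parallelepiped they span. We shall use the rule ``base times height'':
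\begin{equation}\label{base}
\vol(v_1,\dots,v_r,w_1,\dots,w_l)=\vol(v_1,\dots,v_r)\vol(w_1',\dots,w_l'),
\end{equation}
where $w_j'$ is the component of $w_j$ orthogonal to the real span of $v_1,\dots,v_r$.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and let $Q$ be the orthogonal projection of $\C^n$ onto $\C^q$. Define
$$\phi(g)=\vol(Qge_1,\dots,Qge_n)\qquad(g\in\up).$$
For $m=(m_1,m_2)\in M$ we have $Qm=m_2Q$, and $m_2$ is an isometry of $\C^q$. An element $b\in\tilde P$ changes the basis $e_1,\dots,e_n$ by a real matrix of determinant $\pm\nu(b)$. Therefore
\begin{equation}\label{inv}
\phi(mgb)=\nu(b)\phi(g)\qquad(m\in\tilde M,\ b\in\tilde P).
\end{equation}
In particular, the restriction of $\phi$ to $\tilde U(n)$ is a continuous function on $X$.

The next lemma is the only place where $p\le q$ is used. Its last step is the familiar Gram--Schmidt computation of the moments of a random volume.

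\begin{lem}\label{int}
If $p\le q$, then $\phi>0$ almost everywhere on $X$, and $\phi^{-s}\in L^1(X)$ for every real $s<1$.
\end{lem}

\noindent Proof: It is enough to show that $\int_{U(n)}\phi(k)^{-s}dk<\infty$ for $0<s<1$, where $0^{-s}=\infty$ and $dk$ has total mass one. Let $\Omega$ be the set of $\C$-linearly independent $p$-tuples $z=(z_1,\dots,z_p)$ in the unit ball of $\C^n$. Write $z_j=x_j+iy_j$ with $x_j,y_j\in\R^n$, and put
$$D(z)=\vol(z_1,iz_1,\dots,z_p,iz_p,e_1,\dots,e_n)=\vol(x_1,y_1,\dots,x_p,y_p).$$
The second equality is (\ref{base}) with base $e_1,\dots,e_n$.

If $z\in\Omega$ spans $\C^p$ and $k\in U(n)$, then (\ref{base}) with the other base gives
$$D(k^{-1}z)=\vol(z_1,iz_1,\dots,z_p,iz_p,ke_1,\dots,ke_n)
=\vol(z_1,iz_1,\dots,z_p,iz_p)\,\phi(k)\le\phi(k).$$
Consequently
$$\int_{U(n)}\phi(k)^{-s}dk\le\int_{U(n)}D(k^{-1}z)^{-s}dk.$$
The right side depends only on the $U(n)$-orbit of $z$, and every orbit in $\Omega$ contains a tuple spanning $\C^p$. So the inequality holds for all $z\in\Omega$. Integrate it over $\Omega$. Since Lebesgue measure is $U(n)$-invariant, Tonelli's theorem gives
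$$|\Omega|\int_{U(n)}\phi(k)^{-s}dk\le\int_\Omega D(z)^{-s}dz\le\int_{B^{2p}}\vol(w_1,\dots,w_{2p})^{-s}\,dw,$$
where $B$ is the unit ball of $\R^n$.

Now $\vol(w_1,\dots,w_{2p})=\prod_j\dist(w_j,W_j)$, where $W_j$ is the span of $w_1,\dots,w_{j-1}$. Because $2p\le n$, each $W_j$ lies in a hyperplane of $\R^n$. Hence
$$\int_B\dist(w_j,W_j)^{-s}dw_j\le c:=\int_B|w\cdot e_1|^{-s}dw<\infty.$$
Integrating in the order $w_{2p},\dots,w_1$ bounds the integral over $B^{2p}$ by $c^{2p}$. $\Box$

\section{Multiplication by Powers of the Volume}
Assume $p\le q$. For $t\in\C$, define $\phi^t$ to be $0$ on the null set where $\phi$ vanishes. By (\ref{inv}), multiplication by $\phi^t$ commutes with $L(m)$ for $m\in\tilde M$, and it changes the parameter in (\ref{cov}) from $t$ to $0$.

\begin{lem}\label{dense}
For real $t>-\frac12$, the space $\phi^tV(\epsilon,t)$ is a dense subspace of $I(\epsilon,0)$.
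\end{lem}

\noindent Proof: Lemma~\ref{int} gives $\phi^t\in L^2(X)$, and the sections in $V(\epsilon,t)$ are bounded. So $\phi^tV(\epsilon,t)\subset I(\epsilon,0)$. Let $h\in I(\epsilon,0)$ be orthogonal to this subspace. By the Cauchy--Schwarz inequality, $\phi^th$ is an integrable section over $X$. It is orthogonal to $V(\epsilon,t)$, hence to all continuous sections, so it vanishes almost everywhere. Thus $h=0$. $\Box$

\bigskip
\noindent Proof of Theorem~\ref{main}: Since $|\phi^{i\lambda}|=1$ almost everywhere, multiplication by $\phi^{i\lambda}$ is a unitary operator from $I(\epsilon,i\lambda)$ onto $I(\epsilon,0)$. It commutes with $\tilde M$, which proves the second equivalence.

Now let $\pi=C(\epsilon,t)$. For $u,v\in V(\epsilon,t)$ put
$$Su=\phi^tu,\qquad Tv=\phi^{-t}Av.$$
By Theorem~\ref{range}, Lemma~\ref{dense} applies to both $t$ and $-t$. So $S$ and $T$ map $V(\epsilon,t)$ onto dense subspaces of $I(\epsilon,0)$. For $m\in\tilde M$, equation (\ref{pair}) gives
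$$\langle\pi(m)u,v\rangle=(L(m)u,Av)_X=(\phi^tL(m)u,\phi^{-t}Av)_X=(L(m)Su,Tv)_X.$$
Lemma~\ref{coef} now yields $C(\epsilon,t)|_{\tilde M}\cong I(\epsilon,0)|_{\tilde M}$. $\Box$

\end{document}
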